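\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conj}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\G}{\mathbf{G}}
\newcommand{\Hbf}{\mathbf{H}}
\newcommand{\torus}{\mathbf{T}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\spin}{spin}
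\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Pic}{Pic}

\title[Binary forms represented by quaternary forms]
{A short proof of a local-global principle for binary forms represented by quaternary forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Under two splitting conditions, Kim, Wieser, and Yang proved a local-global principle for primitive representations of binary forms by a definite quaternary form, and a lower bound for the number of representations.
We give a simpler proof of both results.
We keep their reduction to an entropy estimate, which rests on the measure rigidity theorems of Einsiedler and Lindenstrauss.
The Siegel mass formula, the determinant method, and Duke's theorem are no longer needed.
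A spectral gap argument treats all binary forms whose minimum is not close to the largest possible size, and the remaining forms are treated by an elementary count on lines.
\end{abstract}

\maketitle

\section{Introduction}

Let $q$ and $Q$ be positive definite integer-valued quadratic forms on $\Z^m$ and $\Z^n$, where $m<n$.
A linear map $\iota:\Z^m\to\Z^n$ satisfying $Q(\iota(x))=q(x)$ for all $x$ is called a \emph{representation} of $q$ by $Q$.
It is \emph{primitive} when its cokernel is torsion-free.
We denote the number of primitive representations by $r(q,Q)$, the least non-zero value of $q$ by $\min(q)$, and the determinant of the half-integral matrix of $q$ by $\disc(q)$.

A \emph{local-global principle} deduces $r(q,Q)>0$ from the existence of primitive representations over every $\Z_p$.
In codimension $n-m=2$ there are spinor obstructions, so one assumes instead that some form in the spin genus of $Q$ represents $q$ primitively.
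Equivalently, one assumes $r(q,\spin(Q))>0$, where $r(q,\spin(Q))$ is the mean of $r(q,Q')$ over the proper classes $Q'$ in the spin genus, taken with weights $|\SO_{Q'}(\Z)|^{-1}$.

\subsection{Representations of numbers}
For $m=1$ and $n\geq4$, the principle for large numbers goes back to Kloosterman and Tartakovskii.
Ternary forms were treated by Linnik \cite{Linnik} under a splitting condition at an auxiliary prime; see \cite{ELMV,EMV} for modern accounts of his method.
Duke and Schulze-Pillot \cite{DSP} proved the ternary statement without such a condition.

\subsection{Representations of forms}
For $m>1$ the relevant measure of size is $\min(q)$.
Hsia, Kitaoka, and Kneser \cite{HKK} covered the range $n\geq 2m+3$.
Ellenberg and Venkatesh \cite{EV} introduced unipotent dynamics to the problem, and the range $n-m\geq3$ was completed by Einsiedler, Lindenstrauss, Mohammadi, and Wieser \cite{ELMW}.
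In codimension two the stabilizer of a representation is a torus, which has no unipotent elements.
The expected statement is as follows.

\begin{conj}
Let $n=m+2$ and fix $Q$.
Then $r(q,\spin(Q))>0$ implies $r(q,Q)>0$ once $\min(q)$ is large enough.
\end{conj}

For $(m,n)=(2,4)$, Kim, Wieser, and Yang obtained the next two theorems.
These were announced in \cite[Thms.~1.3, 1.4]{KWY1} and proved in \cite{KWY2}.
The purpose of this article is to give a simpler proof of them.

\begin{theorem}\label{thm:main}
Fix a positive definite integral quaternary form $Q$ and odd primes $p_1\neq p_2$.
There is a constant $C_0=C_0(p_1,p_2,Q)$ such that $Q$ primitively represents every primitive binary form $q$ for which
\begin{enumerate}
\item $-\disc(q)\disc(Q)$ is a non-zero square modulo $p_1$ and modulo $p_2$,
\item $q$ is primitively represented by the spin genus of $Q$, and
\item $\min(q)\geq C_0$.
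\end{enumerate}
\end{theorem}

We call a primitive binary form \emph{admissible} if it satisfies (1) and (2).
Theorem~\ref{thm:main} is an immediate consequence of the following bound.

\begin{theorem}\label{thm:main2}
There is an absolute constant $\delta>0$ such that, for fixed $Q,p_1,p_2$ and admissible $q$,
\[
r(q,Q)\geq(\delta-o(1))\,r(q,\spin(Q))\qquad\text{as }\min(q)\to\infty.
\]
\end{theorem}

Our proof gives $\delta=10^{-5}$.
It also shows that $r(q,Q)\sim r(q,\spin(Q))$ if $\min(q)\to\infty$ and $\min(q)\leq\disc(q)^{1/2-\eta}$ for a fixed $\eta>0$.
The constant $C_0$ is ineffective.

When $\disc(Q)$ is a square, the problem is close to the mixing conjecture of Michel and Venkatesh.
For that conjecture we refer to \cite{EMV,Khayutin} and to the recent preprint \cite{KSKim}.
No result on it is used below.

\subsection{Comparison with the earlier proof}
The framework is that of \cite{KWY1,KWY2}.
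From there we take the translation to toral periods and the observation that, by Einsiedler and Lindenstrauss \cite{EL-join,EL-nonmax}, it is enough to exceed half of the maximal entropy.
We also take from there the idea of counting matrices of inner products by linearizing a congruence and moving in a short lattice direction.
The argument differs in three places.

\begin{itemize}
\item In \cite{KWY2}, forms whose minimum is below a small power of $\disc(q)$ are handled by an effective version of Duke's theorem and by the effective equidistribution theorem of \cite{EMMV}.
We use a spectral gap and qualitative equidistribution instead, and reach every exponent below $\frac12$ (\S\ref{sec:small}).
The model is the treatment of the corresponding range of the mixing conjecture by Ellenberg, Michel, and Venkatesh \cite{EMV}.
As a result, the counting problem has to be solved only in a cube.

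\item The count outlined in \cite{KWY1} uses reduced bases and the determinant method \cite{BP,HB}, with further arguments for reducible curves, for degenerate residue classes, and for lattices with a very short vector.
We use a single vector given by Minkowski's theorem, and show that positive definiteness excludes exceptional lines altogether (Lemmas~\ref{lem:lines} and \ref{lem:notsquare}).
Any power saving on a line is then sufficient.
One is provided by the mean value argument in D\"orge's proof of Hilbert's irreducibility theorem \cite{Dorge}.

\item The Siegel mass formula and the accompanying estimates for local densities are replaced by a direct count of overlattices (Lemma~\ref{lem:mult}).
\end{itemize}

Apart from textbook material, the results we quote are Siegel's lower bound for class numbers and Theorems~\ref{thm:tau}, \ref{thm:GO}, and \ref{thm:EL}.

\subsection{Notation}
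Put $L=\Z^4$, $V=\Q^4$, and $\langle x,y\rangle=Q(x+y)-Q(x)-Q(y)$.
Determinants and duals of lattices refer to this bilinear form, and a lattice is \emph{integral} if $Q$ takes integral values on it.
Let $d=\det L=16\disc(Q)$.
We may assume that $q=Ax^2+Bxy+Cy^2$ is reduced, so that $|B|\leq A\leq C$ and $A=\min(q)$.
We set
\[
S=\begin{pmatrix}2A&B\\B&2C\end{pmatrix},\qquad D=\det S=4\disc(q),\qquad\text{so that}\quad 3AC\leq D\leq4AC.
\]
The standard basis of $\Z^2$ is $e_1,e_2$, and $\|\cdot\|$ applied to a matrix is the largest absolute value of an entry.
Implied constants may depend on $Q,p_1,p_2$, on the group $K$ fixed in \S\ref{sec:bowen}, and on $\eps>0$, which is arbitrary and may change from line to line.

\section{Toral periods}

\subsection{Reduction to a statement on periods}
Let $\G=\Spin_Q$.
The group $\G(\A_f)$ acts on the lattices in $V$, and we write $K_L$ for the stabilizer of $L$.
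Let $\mu_X$ be the invariant probability measure on the compact space
\[
X=\G(\Q)\backslash\G(\A_f).
\]
The lattices $gL$ represent all classes in the spin genus, and $\mu_X$ induces the usual weights on these classes.
Thus $r(q,\spin(Q))=\int_X r(q,gL)\,d\mu_X(g)$.

Let $p\in\{p_1,p_2\}$.
If admissible forms exist, then $L_p=L\otimes\Z_p$ is unimodular, and we fix a decomposition
\[
L_p=P_p\perp(\Z_pf_++\Z_pf_-),\qquad Q(f_\pm)=0,\quad\langle f_+,f_-\rangle=1.
\]
The element $a_p=pf_+f_-+p^{-1}f_-f_+$ of the Clifford algebra lies in $\G(\Q_p)$.
It fixes $P_p$ pointwise and multiplies $f_\pm$ by $p^{\pm2}$.
Under a suitable isomorphism $\G(\Q_p)\simeq\SL_2(\Q_p[x]/(x^2-d))$ it is the matrix $\mathrm{diag}(p,p^{-1})$.
Let $\cA\simeq\Z^2$ be the group generated by $a_{p_1}$ and $a_{p_2}$.

Let $q$ be admissible, let $g\in\G(\A_f)$, and let $\iota:\Z^2\to gL$ be a primitive representation of $q$.
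We say that $(\iota,g)$ is \emph{adapted} if $g_p^{-1}\iota(\Z_p^2)=P_p$ for $p=p_1,p_2$.
This can always be achieved by changing $g$ within $gK_L$.
Indeed, by the splitting condition the orthogonal complement of $g_p^{-1}\iota(\Z_p^2)$ in $L_p$ is a unimodular hyperbolic plane.
By Witt's theorem $\mathrm{O}(L_p)$ is transitive on such planes.
So is $\Spin(L_p)$, because $\mathrm{O}(P_p)$ realizes both determinants and all unit spinor norms.

Let $\torus<\G$ be the pointwise stabilizer of $\iota(\Z^2)$, and let $\nu_{\iota,g}$ be the invariant probability measure on $\G(\Q)\torus(\A_f)g\subset X$.
If $(\iota,g)$ is adapted, this measure is $\cA$-invariant.
The following is the finite adelic form of \cite[Thm.~2.2]{KWY1}.

\begin{theorem}\label{thm:periods}
Let $q_i$ be admissible forms with $\min(q_i)\to\infty$, and let $(\iota_i,g_i)$ be adapted pairs for them.
Then every weak${}^*$ limit $\nu_\infty$ of the measures $\nu_{\iota_i,g_i}$ satisfies $\nu_\infty\geq10^{-5}\mu_X$.
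\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main2}, assuming Theorem~\ref{thm:periods}]
Let $\psi$ be a $K_L$-invariant function on $X$.
Write $r(q,gL)$ as a sum over the isometries $\iota:(\Q^2,q)\to V$ and group these into $\G(\Q)$-orbits.
Unfolding gives
\[
\int_X r(q,gL)\psi(g)\,d\mu_X(g)=\sum_{[\iota]}\int_{\torus(\Q)\backslash E_\iota}\psi(g)\,dg,
\]
where $E_\iota$ is the set of $g$ for which $\iota(\Z^2)$ is a primitive sublattice of $gL$.
The set $E_\iota$ is a union of double cosets $\torus(\A_f)gK_L$.
Each of them has an adapted representative and contributes $\nu_{\iota,g}(\psi)$ times a positive constant independent of $\psi$.

Apply this to the constant function $1$ and to the indicator function $\psi$ of the set where $gL$ is isometric to $L$.
We find that $r(q,Q)/r(q,\spin(Q))$ is a weighted average of numbers $\nu_{\iota,g}(\psi)/\mu_X(\psi)$.
By Theorem~\ref{thm:periods} and compactness, these are uniformly at least $10^{-5}-o(1)$.
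\end{proof}

\subsection{Bowen balls and pairs of representations}\label{sec:bowen}
From now on $p=p_1$, $a=a_p$, and $P=P_p$.
We identify the Lie algebra of $\G$ with $\bigwedge^2V$.
On $\bigwedge^2L_p$ the map $\Ad(a)$ is diagonal, with eigenvalues $p^2,1,p^{-2}$ of multiplicity two each.
Fix a compact open subgroup
\[
K=\exp\big(p^\rho\textstyle\bigwedge^2L_p\big)\times K^{(p)}\subset K_L,\qquad\rho\geq3,
\]
where $K^{(p)}$ lives at the primes other than $p$.
Such groups form a basis of neighborhoods of the identity.
For $n\geq1$ put
\[
K_n=\bigcap_{|k|\leq n}a^kKa^{-k},\qquad N=p^{4n}.
\]
The group obtained by taking $\rho=1$ acts freely on $X$, because its point stabilizers are finite and embed into the torsion-free group $\exp(p\bigwedge^2L_p)$.
It contains $K$ and $a^{\pm1}Ka^{\mp1}$.
Hence $\kappa\in K$ and $x\kappa a^{\pm1}\in xa^{\pm1}K$ imply $a^{\mp1}\kappa a^{\pm1}\in K$.
If $\cP$ denotes the partition of $X$ into $K$-orbits, it follows by induction that the atoms of $\cP_n=\bigvee_{|k|\leq n}\cP a^k$ are the $K_n$-orbits.

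Fix an adapted pair $(\iota,g)$ and write $\nu=\nu_{\iota,g}$.
The group $K_\torus=K\cap g^{-1}\torus(\A_f)g$ commutes with $a$, so it lies in every $K_n$.
The support of $\nu$ is a union of $K_\torus$-orbits of equal mass, indexed by the finite group
\[
\cC=\torus(\Q)\backslash\torus(\A_f)/gK_\torus g^{-1}.
\]

\begin{lemma}\label{lem:size}
We have $|\cC|\gg D^{1/2-\eps}$.
\end{lemma}

\begin{proof}
We use the standard fact that if $\Lambda,\Lambda'$ are primitive sublattices of $gL$ which are orthogonal complements of each other, then $\det\Lambda'$ divides $d\det\Lambda$.
In particular, the complement $\Lambda$ of $\iota(\Z^2)$ has determinant $\asymp D$.

Let $c$ be the greatest common divisor of the values of $Q$ on $\Lambda$.
For a primitive vector $v\in\iota(\Z^2)$, extend a basis of $\Lambda$ to a basis of $gL\cap v^\perp$.
The resulting $3\times3$ Gram matrix has a $2\times2$ block divisible by $c$.
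So $c$ divides its determinant, which in turn divides $2dQ(v)$.
Since $q$ is primitive, $c\mid2d$.
Therefore $\Lambda$ is similar to an invertible ideal of an imaginary quadratic order $\cO$ with $|\disc\cO|\asymp D$.

The group $\torus$ is the norm one torus of $\cO\otimes\Q$, and $t\in\torus$ acts on $\Lambda\otimes\Q$ as multiplication by $t^2$.
As $gK_\torus g^{-1}$ preserves $\Lambda$, we obtain a homomorphism $\cC\to\Pic(\cO)$, $t\mapsto[t^2\cO]$.
Taking $t=z/\bar z$ for an idele $z$ shows that its image contains all fourth powers.
These have index $\ll D^\eps$ by genus theory, and $|\Pic(\cO)|\gg D^{1/2-\eps}$ by Siegel's theorem \cite{Siegel} and the class number formula for orders.
\end{proof}

Fix representatives $h_j$ of the finitely many $K$-orbits on $X$.
Choose a representative $t\in\torus(\A_f)$ for each element of $\cC$, put $x_t=\G(\Q)tg$, and write
\[
\gamma_t\,tg=h_{j(t)}k_t,\qquad\gamma_t\in\G(\Q),\ k_t\in K.
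\]
Then $\iota_t=\gamma_t\iota$ is a primitive representation of $q$ in $h_{j(t)}L$, and
\begin{equation}\label{eq:injective}
t\mapsto(j(t),\iota_t)\quad\text{is injective on }\cC.
\end{equation}
Indeed, if $t$ and $t'$ have the same image, then $\tau=\gamma_t^{-1}\gamma_{t'}\in\torus(\Q)$ and $g^{-1}t^{-1}\tau t'g=k_t^{-1}k_{t'}\in K$.

To two representations $\iota',\iota''$ in the same lattice we attach the integer matrix
\[
R(\iota',\iota'')=\big(\langle\iota'e_i,\iota''e_j\rangle\big)_{i,j}.
\]
Its entries are at most $2C$ in absolute value, by the Cauchy--Schwarz inequality.
Recalling that $p\nmid D$, we define
\[
\cR_n=\big\{R\in\Mat_2(\Z):\ R\equiv S\bmod p^2,\quad R^\top S^{-1}R\equiv S\bmod N\big\}.
\]

\begin{lemma}\label{lem:bowen}
\leavevmode
\begin{enumerate}
\item If $x_{t'}=x_t\kappa$ with $\kappa\in K_n$, then $j(t)=j(t')$ and $R(\iota_t,\iota_{t'})\in\cR_n$.
If in addition $\kappa$ fixes $g^{-1}\iota e_1$, then $\iota_te_1=\iota_{t'}e_1$.
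\item If $R,R'\in\cR_n$ and $R'-R$ is symmetric, then $R'\equiv R\bmod N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The two points lie in one $K$-orbit and $K$ acts freely, so $j(t)=j(t')$ and $k_{t'}=k_t\kappa$.
We now work over $\Q_p$.
The vectors $u_i=g_p^{-1}\iota e_i$ form a basis of $P$, and
\[
\iota_te_i=h_{j(t)}k_tu_i,\qquad\iota_{t'}e_i=h_{j(t)}k_t\kappa u_i.
\]
This gives the last assertion, and shows that $R=R(\iota_t,\iota_{t'})$ has entries $\langle u_i,\kappa u_j\rangle$.
For $u\in P$ write $\kappa u=\phi u+\xi_+f_++\xi_-f_-$ with $\phi u\in P$.
Since $a^{\pm n}\kappa u=a^{\pm n}\kappa a^{\mp n}u\in L_p$, both $\xi_+$ and $\xi_-$ are divisible by $p^{2n}$.
Hence $\phi$ preserves the bilinear form modulo $N$.
In the basis $u_1,u_2$ we thus have $R=S\phi$, $\phi^\top S\phi\equiv S\bmod N$, and $\phi\equiv1\bmod p^2$.

(2) Put $W=R'-R$.
Subtracting the two congruences gives
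\[
(R'^\top S^{-1})W+W(S^{-1}R)\equiv0\bmod N.
\]
Both brackets are congruent to the identity modulo the odd prime $p$.
So the left-hand side is divisible by exactly the same power of $p$ as $W$.
\end{proof}

\subsection{Pairs with given inner products}
For $R\in\Mat_2(\Z)$ let $m(R)$ be the largest divisor $m$ of $D$ such that $R\equiv\pm S$ modulo each prime power dividing $m$.
The sign may depend on the prime.
For each $m\mid D$,
\begin{equation}\label{eq:classes}
\text{the $R$ with $m(R)=m$ lie in $\ll D^\eps$ classes modulo $m$, all symmetric.}
\end{equation}
The next lemma plays the role of the bound on representations of binary by ternary forms in Linnik's method, cf.~\cite{ELMV}.

\begin{lemma}\label{lem:mult}
Let $L'$ be a lattice in the genus of $L$.
The number of pairs $(\iota',\iota'')$ of primitive representations of $q$ in $L'$ with distinct images and with $R(\iota',\iota'')=R$ is $\ll D^\eps\sqrt{m(R)}$.
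\end{lemma}

\begin{proof}
Fix one such pair.
The four vectors $\iota'e_i,\iota''e_j$ generate a lattice $\Lambda$ of rank three or four.
By Witt's theorem every other pair is $(\gamma\iota',\gamma\iota'')$ for some $\gamma\in\mathrm{O}(V)$.
The lattice $\gamma^{-1}L'$ contains $\Lambda$ and determines $\gamma$ up to $O(1)$ choices.
It therefore suffices to bound $\prod_\ell n_\ell$, where $n_\ell$ is the number of integral $\Z_\ell$-lattices $M\supset\Lambda$ in $V\otimes\Q_\ell$ with $\ord_\ell\det M=\ord_\ell d$.

Let $\Omega$ be the set of sums of subsets of the four generators.
Let $\Delta\ll D^{O(1)}$ be the product of $2d$ and all non-zero Gram determinants of pairs and triples from $\Omega$.
Fix a prime $\ell$.
As $q$ is primitive, there is $v\in\{\iota'e_1,\iota'e_2,\iota'(e_1+e_2)\}$ with $\ell\nmid Q(v)$.
Put
\[
[y,z]=\langle v,v\rangle\langle y,z\rangle-\langle v,y\rangle\langle v,z\rangle,
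\]
and choose $w\in\Omega$ for which $\alpha=\ord_\ell[w,w]$ is minimal.
We claim that
\begin{equation}\label{eq:local}
n_\ell\leq1\ \text{ if }\ell\nmid\Delta,\qquad n_\ell\ll(1+\ord_\ell\Delta)^2\,\ell^{\alpha/2}\ \text{ in general,}
\end{equation}
and that $\alpha\leq\ord_\ell m(R)$, up to an additive constant when $\ell=2$.
The lemma follows from these claims and the divisor bound.

Choose $w'\in\Omega$ independent of $v,w$, and let $V_1\subset V_2\subset V_3\subset V_4=V\otimes\Q_\ell$ be the flag defined by $v,w,w'$.
We build the lattices $M_j=M\cap V_j$ one at a time, starting from $M_1=\Z_\ell v$.
Since $\det M_2\mid[w,w]$ and $\det M_3\mid\Delta$, the valuations of these determinants can be prescribed in at most $(1+\ord_\ell\Delta)^2$ ways.
They determine the projection of $M_{j+1}$ to the line $V_{j+1}\cap V_j^\perp$.
If $z$ is a fixed generator of that projection, then
\[
M_{j+1}=M_j+\Z_\ell(y+z),\qquad y\in M_j^\vee/M_j,\qquad Q(y)\equiv-Q(z)\bmod\Z_\ell.
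\]
If $\ell\nmid\Delta$, the groups $M_j^\vee/M_j$ are trivial and $n_\ell\leq1$.
In general we count the choices of $y$ as follows.

For $j=1$ the group has at most two elements.

For $j=2$ take a basis $v,v'$ of $M_2$, and put $y_1=\langle y,v\rangle$ and $y_2=\langle y,v'\rangle$.
Adding a multiple of $v$ to $y$, we may assume $y_1\in\{0,1\}$, and $y_2$ matters only modulo $\det M_2$.
The condition on $Q(y)$ prescribes
\[
Q(y)\det M_2=Q(v)y_2^2-\langle v,v'\rangle y_1y_2+Q(v')y_1^2
\]
modulo $\det M_2$.
A quadratic congruence modulo $\ell^k$ with unit leading coefficient has at most $2\ell^{k/2}$ solutions: given one solution it splits into two linear factors, and at any solution one of them is divisible by $\ell^{\lceil k/2\rceil}$.
So there are at most $4\ell^{\alpha/2}$ choices.

For $j=3$, suppose that $y$ gives rise to a lattice $M$.
The projection $M^\vee\to M_3^\vee$ is onto and $dM^\vee\subset M$, so $dM_3^\vee\subset M_3+\Z_\ell y$.
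Any other choice $y'$ therefore satisfies $dy'=cy$ in $M_3^\vee/M_3$ for some $c$ modulo $\det M_3$.
Comparing values of $Q$ gives $(c^2-d^2)Q(z)\in\Z_\ell$.
As $2Q(z)$ equals $d/\det M_3$ up to a unit, $\det M_3$ divides $d(c-d)(c+d)$.
One of the factors $c\pm d$ has valuation at most $\ord_\ell(2d)$.
This leaves $O_d(1)$ values of $c$, and each gives at most $d^3$ values of $y'$.
We have proved \eqref{eq:local}.

To bound $\alpha$, change the basis of $\Z^2$ so that $v=\iota'e_1$.
This does not affect $m(R)$, and now $\ell\nmid A$.
By polarization, $\ell^\alpha$ divides $2[y,z]$ for all $y,z\in\Lambda$.
We have
\begin{align*}
[\iota'e_2,\iota'e_2]&=D,&[\iota''e_1,\iota''e_1]&=4A^2-R_{11}^2,\\
[\iota''e_1,\iota''e_2]&=2AB-R_{11}R_{12},&[\iota'e_2,\iota''e_j]&=2AR_{2j}-BR_{1j}.
\end{align*}
These give in turn $D\equiv0$, $R_{11}\equiv\pm2A$, $R_{12}\equiv\pm B$, $R_{21}\equiv\pm B$, and $R_{22}\equiv\pm2C$, with a common sign.
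The modulus is $\ell^\alpha$ for odd $\ell$ and $2^{\alpha-O(1)}$ for $\ell=2$.
\end{proof}

For a group $K'$ with $K_\torus\subset K'\subset K_n$, let $\cS(K')\subset\cR_n$ be the set of matrices $R(\iota_t,\iota_{t'})$ for which $x_{t'}\in x_tK'$ and $\iota_t,\iota_{t'}$ have distinct images.

\begin{proposition}\label{prop:correlation}
For any such closed group $K'$,
\[
\nu\times\nu\big(\{(x,y):y\in xK'\}\big)\ll D^\eps\Big(\frac1{\sqrt D}+\frac1D\sum_{R\in\cS(K')}\sqrt{m(R)}\Big).
\]
\end{proposition}

\begin{proof}
The left-hand side equals $|\cC|^{-2}\,\#\{(t,t'):x_{t'}\in x_tK'\}$.
Since $q$ has at most $12$ automorphisms, \eqref{eq:injective} shows that at most $12|\cC|$ of these pairs give representations with the same image.
Apply Lemma~\ref{lem:mult} to the other pairs, and then Lemma~\ref{lem:size}.
\end{proof}

We will combine this with the inequality $H_\nu(\mathcal E)\geq-\log\sum_{E\in\mathcal E}\nu(E)^2$ for the entropy of a finite partition $\mathcal E$, which is an instance of Jensen's inequality.

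\section{Forms with small minimum}\label{sec:small}

\begin{proposition}\label{prop:small}
In the setting of Theorem~\ref{thm:periods}, suppose that $A_i\leq D_i^{1/2-\eta}$ for a fixed $\eta>0$.
Then $\nu_{\iota_i,g_i}\to\mu_X$.
\end{proposition}

The proof uses only the prime $p=p_1$, together with two known facts on semisimple groups.
The first is property $(\tau)$ for forms of $\SL_2$.
It follows from the Jacquet--Langlands correspondence and any non-trivial bound towards the Ramanujan conjecture; see \cite{Clozel} and \cite[\S4]{EMMV}.

\begin{theorem}\label{thm:tau}
Let $\Hbf_i$ be $\Q$-forms of $\SL_2$, with isomorphisms $\Hbf_i(\Q_p)\simeq\SL_2(\Q_p)$.
Then the representation of $\SL_2(\Q_p)$ on $\bigoplus_iL^2_0(\Hbf_i(\Q)\backslash\Hbf_i(\A))$ does not have almost invariant vectors.
Here $L^2_0$ denotes the functions of mean zero.
\end{theorem}

\begin{theorem}[{Gorodnik--Oh \cite[Cor.~4.12]{GO}}]\label{thm:GO}
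Let $\Hbf_i<\G$ be semisimple, simply connected, maximal connected $\Q$-subgroups, all isotropic over $\Q_p$, and let $g_i\in\G(\A)$.
Then either the sets $\G(\Q)\Hbf_i(\A)g_i$ equidistribute in $\G(\Q)\backslash\G(\A)$, or there are $\gamma_i\in\G(\Q)$ and $l_i\in\Hbf_i(\A)$ such that, along a subsequence, $\gamma_i\Hbf_i\gamma_i^{-1}$ is constant and $\gamma_il_ig_i$ converges.
\end{theorem}

\begin{proof}[Proof of Proposition~\ref{prop:small}]
We mostly omit the index $i$.
As $K$ is arbitrarily small, it suffices to test against $K$-invariant functions, and we may pass to subsequences.

Let $\Hbf\simeq\Spin(v^\perp)$ be the stabilizer of $v=\iota e_1$ in $\G$.
Let $\mu_Z$ be the invariant probability measure on $Z=\G(\Q)\Hbf(\A_f)g$, a set which contains the support of $\nu$.
Put $J=K\cap g^{-1}\Hbf(\A_f)g$, and let $\sigma$ be the average of $\nu$ over $J$.
The measures $\sigma$ and $\nu$ agree on $K$-invariant functions.

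Let $\theta$ generate the orthogonal complement of $g_p^{-1}v$ in $P$.
The component of $J$ at $p$ is
\[
J_p=\exp\big(p^\rho(\Z_p\,f_+\wedge\theta+\Z_p\,f_+\wedge f_-+\Z_p\,f_-\wedge\theta)\big),
\]
and $\Ad(a)$ multiplies the three generators by $p^2,1,p^{-2}$.
So $J\cap a^{-1}Ja$ has index $p^2$ in both $J$ and $a^{-1}Ja$.

\smallskip
\emph{Step 1: $\sigma$ is almost invariant under $a$.}
Let $n$ be maximal with $N=p^{4n}\leq D^\eta$.
By Lemma~\ref{lem:bowen}(1), a matrix $R\in\cS(J\cap K_n)$ differs from $S$ only in the entry $R_{22}$.
By Lemma~\ref{lem:bowen}(2), $R_{22}\equiv2C\bmod N$.
Using \eqref{eq:classes} and $p\nmid D$, we get
\[
\sum_{R\in\cS(J\cap K_n)}\sqrt{m(R)}\ll D^\eps\sum_{m\mid D}\sqrt m\Big(\frac C{mN}+1\Big)\ll D^\eps\Big(\frac CN+\sqrt D\Big).
\]
Since $AN\leq\sqrt D$, the bound in Proposition~\ref{prop:correlation} for $K'=J\cap K_n$ is $\ll D^\eps/(AN)$.

Let $\cQ$ be the partition of $Z$ into $J$-orbits.
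The proof of \eqref{eq:injective}, applied to $\Hbf$ and $v$, injects $\cQ$ into the set of pairs $(j,u)$ with $u\in h_jL$ and $Q(u)=A$.
There are $\ll A^{1+\eps}$ such pairs: diagonalize $Q$ over $\Q$, fix two coordinates, and use the divisor bound for the other two.
By freeness, the atoms of $\bigvee_{|k|\leq n}\cQ a^k$ are the orbits of $J\cap K_n$.
As $\nu$ is $a$-invariant, we obtain
\[
\log(AN)-o(\log D)\leq H_\nu\Big(\bigvee_{|k|\leq n}\cQ a^k\Big)\leq\log A+o(\log D)+2nH_\nu(\cQ a\mid\cQ).
\]
Because $n\gg\log D$, this yields
\[
H_\nu(\cQ\mid\cQ a)=H_\nu(\cQ a\mid\cQ)\geq2\log p-o(1).
\]

Each atom of $\cQ$, and each atom of $\cQ a$, consists of $p^2$ atoms of $\cQ\vee\cQ a$ of equal $\mu_Z$-measure.
Let $\sigma'$ be the average of $\nu$ over $J\cap a^{-1}Ja$.
Its relative entropy with respect to $\sigma$ is $2\log p-H_\nu(\cQ a\mid\cQ)$, and with respect to the translate $\sigma a$ it is $2\log p-H_\nu(\cQ\mid\cQ a)$.
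Both tend to zero.
By Pinsker's inequality,
\begin{equation}\label{eq:almost}
\sigma a-\sigma\to0\quad\text{in total variation.}
\end{equation}
We may assume that $\theta=\theta_i$ converges to a primitive vector $\theta_\infty\in P$.

\smallskip
\emph{Step 2: the case $Q(\theta_\infty)\neq0$.}
After multiplying $\theta_i$ by a unit, we have $Q(\theta_i)=Q(\theta_\infty)$ for large $i$.
The bases $f_+,f_-,\theta_i$ then identify all the groups $g_p^{-1}\Hbf(\Q_p)g_p$ with one copy of $\SL_2(\Q_p)$, in which $a$ and $J_p$ do not depend on $i$.
The element $a$ and the open subgroup $J_p$ generate $\SL_2(\Q_p)$, since they generate both root groups.

The unit vector $\xi=(d\sigma/d\mu_Z)^{1/2}\in L^2(Z)$ is fixed by $J_p$, and it is almost fixed by $a$ by \eqref{eq:almost}.
Theorem~\ref{thm:tau} shows that its component in $L^2_0(Z)$ tends to zero.
So $\|\xi-1\|_2\to0$, and $\sigma-\mu_Z\to0$ in total variation.

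Finally $\mu_Z\to\mu_X$ by Theorem~\ref{thm:GO}.
Indeed, in the second alternative of that theorem the line $\Q\gamma_iv_i$ and the lattice $\gamma_il_ig_iL$ would be constant along a subsequence.
This is impossible, since $\gamma_iv_i$ is primitive in that lattice and $Q(\gamma_iv_i)=A_i\to\infty$.

\smallskip
\emph{Step 3: the case $Q(\theta_\infty)=0$.}
Let $\sigma_\infty$ be a weak${}^*$ limit of the measures $\sigma$.
It is invariant under $\exp(p^\rho\Z_p\,f_\pm\wedge\theta_\infty)$ and, by \eqref{eq:almost}, under $a$.
Hence it is invariant under
\[
U=\exp(\Q_p\,f_+\wedge\theta_\infty+\Q_p\,f_-\wedge\theta_\infty).
\]
This group is horospherical, and we conclude by Margulis's thickening argument.
Complete $\theta_\infty$ to a hyperbolic basis $\theta_\infty,\theta'$ of $P$, and define $b\in\G(\Q_p)$ from this basis as $a$ was defined from $f_+,f_-$.
There is an Iwahori decomposition $K=(K\cap U)K^-$, where $b^{-k}K^-b^k\subset K$ for $k\geq0$.
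For a $K$-invariant function $\psi$ and Haar probability measures, it gives
\[
\int_{K\cap U}\psi(xub^k)\,du=\int_K\psi(x\kappa b^k)\,d\kappa.
\]
The powers of $b$ are unbounded in every simple factor of $\G(\Q_p)$, so $b$ is mixing on $X$ by strong approximation and the Howe--Moore theorem.
Thus the right-hand side tends to $\mu_X(\psi)$ as $k\to\infty$.
The convergence is uniform in $x$, as there are finitely many orbits $xK$.
Integrating against the $U$-invariant measure $\sigma_\infty b^{-k}$ gives $\sigma_\infty(\psi)=\mu_X(\psi)$.
\end{proof}

\section{The use of measure rigidity}\label{sec:rigidity}

Let $\Sigma=\{\infty,p_1,p_2\}$ and $\Q_\Sigma=\R\times\Q_{p_1}\times\Q_{p_2}$.
A probability measure on a $\Sigma$-arithmetic quotient $\Gamma\backslash\G'(\Q_\Sigma)$ is \emph{algebraic} if it is the invariant measure on an orbit $\Gamma Mg$, where $M$ has finite index in $\mathbf M(\Q_\Sigma)$ for a $\Q$-subgroup $\mathbf M<\G'$.
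We need the following special cases of \cite[Thm.~1.1]{EL-nonmax} and \cite[Thm.~1.4]{EL-join}.

\begin{theorem}[Einsiedler--Lindenstrauss]\label{thm:EL}
Let $\G'$ be a $\Q$-almost simple form of $\SL_2^k$, where $k\geq1$, and let $X'=\Gamma\backslash\G'(\Q_\Sigma)$ be a compact congruence quotient.
Let $\Z^2$ act on $X'$ through non-trivial diagonalizable elements $a_j'\in\G'(\Q_{p_j})$, $j=1,2$, whose eigenvalues are integer powers of $p_j$.
\begin{enumerate}
\item An invariant ergodic probability measure on $X'$ is algebraic if some element of $\Z^2$ has positive entropy.
\item An ergodic joining of the Haar measures of two such actions is algebraic.
\end{enumerate}
\end{theorem}

The following consequence is the criterion of \cite{KWY1}.
We include its derivation.

\begin{proposition}\label{prop:rigidity}
Let $\nu_\infty$ be an $\cA$-invariant probability measure on $X$, and let $\delta>0$.
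If $h_{\nu_\infty}(a)\geq2(1+\delta)\log p$, then $\nu_\infty\geq\delta\mu_X$.
\end{proposition}

\begin{proof}
Every $a$-invariant measure has entropy at most $4\log p$, because $[K:K_n]=p^{8n}$.
By ergodic decomposition it is enough to show that an $\cA$-ergodic measure $\mu$ with $h_\mu(a)>2\log p$ equals $\mu_X$.

Let $K^\Sigma$ be a compact open subgroup at the primes outside $\Sigma$, taken to be a product if $\G$ is a product.
Assume it is small enough that the image of $\mu$ on $X/K^\Sigma$ still has entropy $>2\log p$.
By strong approximation, $X/K^\Sigma=\Gamma\backslash\G(\Q_\Sigma)/\G(\R)$ for a congruence lattice $\Gamma$.
As $\G(\R)$ is compact, this image lifts to an $\cA$-invariant ergodic measure $\tilde\mu$ on $\Gamma\backslash\G(\Q_\Sigma)$.
It suffices to show that $\tilde\mu$ is the Haar measure.

For an $a$-invariant algebraic measure with Lie algebra $\mathfrak m$ at $p$, the entropy of $a$ is $2\log p$ times the multiplicity of $p^2$, or equally of $p^{-2}$, as an eigenvalue of $\Ad(a)$ on $\mathfrak m$.
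If this entropy exceeds $2\log p$, then $\mathfrak m$ contains both eigenspaces, and these generate the whole Lie algebra.
The measure is then the Haar measure, as $\G(\Q_\Sigma)$ has no proper subgroup of finite index.
It thus remains to see that $\tilde\mu$ is algebraic.

If $d$ is not a square, then $\G$ is $\Q$-almost simple and Theorem~\ref{thm:EL}(1) applies.
If $d$ is a square, then $\G$ is a product of two forms of $\SL_2$, and $a$ has entropy at most $2\log p$ on each factor of the quotient.
Both marginals of $\tilde\mu$ therefore have positive entropy.
They are algebraic by Theorem~\ref{thm:EL}(1), and are Haar measures by the entropy formula just used.
Now Theorem~\ref{thm:EL}(2) applies.
\end{proof}

For the rest of the article we fix $\eta=5\cdot10^{-6}$.
The next estimate is proved in \S\ref{sec:count}.

\begin{proposition}\label{prop:count}
Suppose that $A>D^{1/2-\eta}$ and that $D$ is large.
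Let $n$ be maximal with $N=p^{4n}\leq D^{1/2-\eta}$.
Then
\[
\sum_{R\in\cS(K_n)}\sqrt{m(R)}\ll D^{1/2+\eps}.
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:periods}, assuming Proposition~\ref{prop:count}]
Pass to a subsequence along which $\nu_i=\nu_{\iota_i,g_i}\to\nu_\infty$.
By Proposition~\ref{prop:small} we may assume $A_i>D_i^{1/2-\eta}$ for all $i$.
Let $n_i\to\infty$ be as in Proposition~\ref{prop:count}.
That proposition and Proposition~\ref{prop:correlation} give $H_{\nu_i}(\cP_{n_i})\geq(\frac12-o(1))\log D_i$.
For an invariant measure, $H(\cP_k)/(2k+1)$ is non-increasing in $k$.
So for fixed $k$ and $i\to\infty$,
\[
\frac{H_{\nu_i}(\cP_k)}{2k+1}\geq\frac{H_{\nu_i}(\cP_{n_i})}{2n_i+1}\geq\frac{2\log p}{1-2\eta}-o(1).
\]
The atoms of $\cP_k$ are open and closed.
Letting $i\to\infty$ and then $k\to\infty$, we get $h_{\nu_\infty}(a)\geq2(1+2\eta)\log p$.
Proposition~\ref{prop:rigidity} gives $\nu_\infty\geq2\eta\,\mu_X$.
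\end{proof}

\section{The counting problem}\label{sec:count}

We keep the assumptions of Proposition~\ref{prop:count} and write $\cS=\cS(K_n)$.
Note that $N\leq\sqrt D/2\leq C\leq D^{1/2+\eta}$.
The set $\cS$ is contained in
\[
\cB=\{R\in\cR_n:\|R\|\leq4C\}.
\]
By Lemma~\ref{lem:bowen}(2), the integer $R_{12}-R_{21}$ determines $R\in\cB$ modulo $N$.
For $1\leq m\leq C$ we therefore have
\begin{equation}\label{eq:trivial}
\#\{R\in\cB:m\mid R_{12}-R_{21}\}\ll\frac Cm\Big(\frac CN\Big)^3\ll\frac{D^{1/2+7\eta}}m.
\end{equation}
We need to save a small power of $D$ over the case $m=1$.
The Gram determinant of four vectors in a lattice of determinant $d$ is $d$ times a square, so
\[
F(R)=d\cdot\det\begin{pmatrix}S&R\\R^\top&S\end{pmatrix}
\]
is the square of an integer for every $R\in\cS$.
We divide $\cR_n$ into lines and show that $F$ is rarely a square on each of them.

\begin{lemma}\label{lem:lines}
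The set $\cR_n$ is a disjoint union of progressions $R+\Z W$ with $\|W\|\leq N^{7/8}$ and $\det W\neq0$.
\end{lemma}

\begin{proof}
We treat each residue class modulo $p^{2n}$ separately.
There is an integer matrix $W_0$, invertible modulo $p$, such that
\[
R^\top S^{-1}W_0\equiv\begin{pmatrix}0&1\\-1&0\end{pmatrix}\bmod p^{2n}
\]
for all $R\in\cR_n$ in the class.
The lattice $\Z W_0+p^{2n}\Mat_2(\Z)$ has index $p^{6n}$ in $\Mat_2(\Z)$.
By Minkowski's theorem it contains some $W_1\neq0$ with $\|W_1\|\leq p^{3n/2}$.
Write $W_1\equiv cW_0\bmod p^{2n}$.
As $W_1\not\equiv0\bmod p^{2n}$, we have $k=\ord_pc<2n$, and $p^{-k}W_1$ is invertible modulo $p$.

Put $W=p^{2n}W_1$, so that $\|W\|\leq N^{7/8}$ and $\det W\neq0$.
Modulo $N$, the matrix $R^\top S^{-1}W$ is antisymmetric and $W^\top S^{-1}W$ vanishes.
Hence translation by $\pm W$ preserves the part of $\cR_n$ lying in our class.
\end{proof}

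\begin{lemma}\label{lem:notsquare}
If $R\in\cS$ and $\det W\neq0$, then $t\mapsto F(R+tW)$ is a quartic polynomial which is not a square in $\R[t]$.
\end{lemma}

\begin{proof}
Put $Y=Y_0+tY_1=S^{-1/2}(R+tW)S^{-1/2}$, and let $|Y|^2$ denote the sum of the squares of the entries.
Then
\[
\frac{F(R+tW)}{dD^2}=\det(1-Y^\top Y)=1-|Y|^2+(\det Y)^2,
\]
which is quartic because $\det Y_1\neq0$.
Suppose that it equals $y(t)^2$ with $y\in\R[t]$.
We choose the sign so that $y$ and $\det Y$ have the same leading coefficient.
In the identity
\[
(y-\det Y)(y+\det Y)=1-|Y|^2
\]
both the second factor and the right-hand side have degree two.
So $y=\det Y+c$ for a constant $c$.
The leading coefficients give $2c\det Y_1=-|Y_1|^2$, and hence $|c|\geq1$.

Since $R$ comes from a pair of representations, the singular values $s_1,s_2$ of $Y_0$ lie in $[0,1]$ by the Cauchy--Schwarz inequality.
Therefore
\[
(1-s_1s_2)^2\leq y(0)^2=(1-s_1^2)(1-s_2^2)=(1-s_1s_2)^2-(s_1-s_2)^2.
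\]
So $s_1=s_2$, and $Y_0$ is a multiple of a rotation or of a reflection.
The rational number $\lambda=\tr Y_0=\tr(S^{-1}R)$ is congruent to $2$ modulo $p^2$.
It is thus non-zero, which excludes reflections.
It follows that $Y_0+Y_0^\top=\lambda$, that is, $R+R^\top=\lambda S$.
Then $\lambda A,\lambda B,\lambda C$ are integers, and $\lambda\in\Z$ because $q$ is primitive.
As $|\lambda|\leq2$, the congruence forces $\lambda=2$.
Hence $Y_0=1$ and $R=S$.
This means that the two representations coincide, contrary to the definition of $\cS$.
\end{proof}

The proof of the next lemma is D\"orge's argument \cite{Dorge}, made uniform by Cauchy's estimate.

\begin{lemma}\label{lem:dorge}
Let $T\geq1$, and let $f\in\R[t]$ be a quartic which is not a square in $\R[t]$.
Suppose that $|f(t)|\leq T^{33}$ for all complex $t$ with $|t|\leq2T$.
Then $f(t)$ is the square of an integer for only $O(T^{1-1/630})$ integers $t\in[-T,T]$, with an absolute implied constant.
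\end{lemma}

\begin{proof}
Remove from $[-T,T]$ the points within distance $\sqrt T$ of a complex root of $f$.
This discards $O(\sqrt T)$ integers.
Of the remaining $O(1)$ intervals, only those on which $f>0$ matter.
There $y=\sqrt f$ satisfies
\[
|y^{(35)}(t)|/35!\leq T^{33/2}\,T^{-35/2}=T^{-1}
\]
by Cauchy's estimate.
The function $y^{(35)}f^{35-1/2}$ is a polynomial of bounded degree, and it is non-zero because $y$ is not a polynomial.
Removing its zeros, we are left with $O(1)$ intervals on which $y^{(35)}$ does not vanish.

Let $t_0<\dots<t_{35}$ be integers in one such interval at which $y$ takes integer values.
By the mean value theorem for divided differences,
\[
\sum_i\frac{y(t_i)}{\prod_{j\neq i}(t_i-t_j)}=\frac{y^{(35)}(\xi)}{35!}
\]
for some $\xi\in[t_0,t_{35}]$.
This number is non-zero and has absolute value at most $T^{-1}$.
It becomes an integer on multiplication by $\prod_{i<j}(t_j-t_i)\leq(t_{35}-t_0)^{630}$.
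Hence $t_{35}-t_0\geq T^{1/630}$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:count}]
Consider a progression from Lemma~\ref{lem:lines} which meets $\cS$, and write it as $R+\Z W$ with $R\in\cS$.
Put $T=4C/\|W\|\geq C^{1/8}$.
Elements of $\cS$ have norm at most $2C$.
So $R+tW\in\cS$ implies $|t|\leq T$, while $R+tW\in\cB$ for all integers $|t|\leq T/2$.
For complex $|t|\leq2T$ we have $|F(R+tW)|\ll C^4\leq T^{32}$, and hence $|F(R+tW)|\leq T^{33}$ when $D$ is large.

By Lemmas~\ref{lem:notsquare} and \ref{lem:dorge}, among the points of $\cB$ on this progression the proportion lying in $\cS$ is
\[
\ll T^{-1/630}\ll D^{-1/10080}\leq D^{-14\eta}.
\]
Summing over the progressions and using \eqref{eq:trivial} with $m=1$, we obtain $|\cS|\ll D^{1/2-7\eta}$.

It remains to insert the weights.
There are $\ll D^\eps$ divisors $m$ of $D$, and for each we bound the contribution of the matrices with $m(R)=m$.
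If $m\leq D^{14\eta}$, it is at most $\sqrt m\,|\cS|\ll\sqrt D$.
If $D^{14\eta}<m\leq C$, it is $\ll D^{1/2+7\eta}/\sqrt m\leq\sqrt D$ by \eqref{eq:classes} and \eqref{eq:trivial}.
If $m>C$, then \eqref{eq:classes} leaves $\ll D^\eps$ matrices, each of weight at most $\sqrt D$.
\end{proof}

This completes the proof of Theorem~\ref{thm:periods}, and hence of Theorems~\ref{thm:main} and \ref{thm:main2}.

\begin{thebibliography}{99}

\bibitem{BP}
E.~Bombieri and J.~Pila, \emph{The number of integral points on arcs and ovals}, Duke Math. J. \textbf{59} (1989), 337--357.

\bibitem{Clozel}
L.~Clozel, \emph{D\'emonstration de la conjecture $\tau$}, Invent. Math. \textbf{151} (2003), 297--328.

\bibitem{Dorge}
K.~D\"orge, \emph{Einfacher Beweis des Hilbertschen Irreduzibilit\"atssatzes}, Math. Ann. \textbf{96} (1927), 176--182.

\bibitem{DSP}
W.~Duke and R.~Schulze-Pillot, \emph{Representation of integers by positive ternary quadratic forms and equidistribution of lattice points on ellipsoids}, Invent. Math. \textbf{99} (1990), 49--57.

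\bibitem{EL-join}
M.~Einsiedler and E.~Lindenstrauss, \emph{Joinings of higher rank torus actions on homogeneous spaces}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{129} (2019), 83--127.

\bibitem{EL-nonmax}
M.~Einsiedler and E.~Lindenstrauss, \emph{Rigidity of non-maximal torus actions, unipotent quantitative recurrence, and Diophantine approximations}, arXiv:2307.04163.

\bibitem{ELMV}
M.~Einsiedler, E.~Lindenstrauss, Ph.~Michel, and A.~Venkatesh, \emph{The distribution of closed geodesics on the modular surface, and Duke's theorem}, Enseign. Math. \textbf{58} (2012), 249--313.

\bibitem{ELMW}
M.~Einsiedler, E.~Lindenstrauss, A.~Mohammadi, and A.~Wieser, \emph{Effective equidistribution of semisimple adelic periods and representations of quadratic forms}, arXiv:2503.21068.

\bibitem{EMMV}
M.~Einsiedler, G.~Margulis, A.~Mohammadi, and A.~Venkatesh, \emph{Effective equidistribution and property $(\tau)$}, J. Amer. Math. Soc. \textbf{33} (2020), 223--289.

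\bibitem{EMV}
J.~Ellenberg, Ph.~Michel, and A.~Venkatesh, \emph{Linnik's ergodic method and the distribution of integer points on spheres}, in: Automorphic representations and $L$-functions, Tata Inst. Fund. Res., 2013, 119--185.

\bibitem{EV}
J.~Ellenberg and A.~Venkatesh, \emph{Local-global principles for representations of quadratic forms}, Invent. Math. \textbf{171} (2008), 257--279.

\bibitem{GO}
A.~Gorodnik and H.~Oh, \emph{Rational points on homogeneous varieties and equidistribution of adelic periods}, with an appendix by M.~Borovoi, Geom. Funct. Anal. \textbf{21} (2011), 319--392. Numbering as in arXiv:0803.1996.

\bibitem{HB}
D.~R.~Heath-Brown, \emph{The density of rational points on curves and surfaces}, Ann. of Math. \textbf{155} (2002), 553--595.

\bibitem{HKK}
J.~S.~Hsia, Y.~Kitaoka, and M.~Kneser, \emph{Representations of positive definite quadratic forms}, J. Reine Angew. Math. \textbf{301} (1978), 132--141.

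\bibitem{Khayutin}
I.~Khayutin, \emph{Joint equidistribution of CM points}, Ann. of Math. \textbf{189} (2019), 145--276.

\bibitem{KSKim}
K.-S.~Kim, \emph{Mixing of ring class packets on quaternionic quotients}, arXiv:2612.43346.

\bibitem{KWY1}
W.~Kim, A.~Wieser, and P.~Yang, \emph{Representations of binary forms by quaternary quadratic forms}, arXiv:2511.22877.

\bibitem{KWY2}
W.~Kim, A.~Wieser, and P.~Yang, \emph{Representations of binary quadratic forms by quaternary quadratic forms}, arXiv:2604.19437.

\bibitem{Linnik}
Yu.~V.~Linnik, \emph{Ergodic properties of algebraic fields}, Springer, 1968.

\bibitem{Siegel}
C.~L.~Siegel, \emph{\"Uber die Classenzahl quadratischer Zahlk\"orper}, Acta Arith. \textbf{1} (1935), 83--86.

\end{thebibliography}

\end{document}
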